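\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FOtwo}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\FOmod}{\ensuremath{\mathrm{FO}^2_{\mathrm{mod}}}}
\newcommand{\Ctwo}{\ensuremath{\mathrm{C}^2}}
\newcommand{\CP}{\ensuremath{\mathsf{C_{=}P}}}
\newcommand{\CEXP}{\ensuremath{\mathsf{C_{=}EXP}}}
\newcommand{\wfomc}{\mathsf{WFOMC}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
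\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\title{Deciding Equality of Model Counts in Two-Variable Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equinumerosity problem asks whether two first-order sentences have the same number of models on every finite domain. For the two-variable fragment \FOtwo{}, each individual count can be computed in time polynomial in the domain size, but only sufficient conditions have been available for the equality of two whole sequences of counts. We show that the problem is decidable. The proof associates a linear functional on polynomials with each sentence and studies it $\ell$-adically. It yields three results. First, equality of weighted model counts is decidable for \FOtwo{} with modulo counting quantifiers and arbitrary algebraic weights. Second, equinumerosity for \FOtwo{} is complete for \CEXP{}, the exponential-time analogue of \CP{}. Third, a twin-free graph with positive vertex and edge weights is determined up to isomorphism by its homomorphism counts from complete graphs alone.
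\end{abstract}

\section{Introduction}

A relational first-order sentence $\Psi$ defines an integer sequence, whose $n$-th term is the number of models of $\Psi$ on the domain $\{1,\dots,n\}$. Unrelated sentences can define the same sequence. For example, one sentence may describe tournaments in which some vertex beats all others, and another may describe undirected graphs with one marked vertex that is isolated. Both have $n2^{\binom{n-1}{2}}$ models for every $n$. We call such sentences \emph{equinumerous}. Statements of this form are the basic identities of enumerative combinatorics.

In \emph{weighted first-order model counting} (WFOMC), each model is counted with a weight determined by how many atoms of each predicate it makes true. Partition functions of Markov logic networks are counts of this kind. Here equality for all $n$ means that two specifications have the same partition function at every population size.

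Computing a single term is well understood for the two-variable fragment \FOtwo{}. For a fixed sentence it takes time polynomial in $n$ \cite{VdB11,VMD14,BVGS15}. The same is true with counting quantifiers, that is, for \Ctwo{} \cite{Kuz21}, and with modulo counting quantifiers \cite{SKKWC26}.

Much less is known about comparing whole sequences. Svato\v{s} et al.\ \cite{SJTWK23} met this problem when building a database of the sequences defined by \Ctwo{} sentences, which they call \emph{combinatorial spectra}. They observed that testing equality of two spectra is computationally hard and settled for sufficient conditions, such as isomorphism of the associated weighted cell graphs. To our knowledge no complete test has been given, even for universally quantified \FOtwo{} sentences. Comparing a few initial terms is not enough, since two sequences can agree for a number of terms exponential in the length of the sentences. Holonomic methods \cite{WZ92} do not apply directly either. The sums involved mix multinomial coefficients with quadratic exponents, and already $2^{\binom n2}$ grows too fast to be P-recursive. This leaves the following question:
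\begin{quotation}
\itshape
Is there an algorithm that decides whether two sentences of two-variable logic have the same model count for all domain sizes?
\end{quotation}

\subsection{Our Contribution}

We give such an algorithm. It works for \FOmod{}, the extension of \FOtwo{} by modulo counting quantifiers, and it allows zero, negative and complex weights.

\begin{theorem}\label{thm:decidable}
Given two \FOmod{} sentences $\Psi,\Psi'$ with algebraic weights, it is decidable whether $\wfomc(\Psi,n)=\wfomc(\Psi',n)$ for all $n\ge1$. It is also decidable whether this holds for all sufficiently large $n$.
\end{theorem}

For plain model counting in \FOtwo{} we determine the exact complexity. Table~\ref{tab:results} places both results among the neighbouring fragments.

\begin{theorem}\label{thm:complexity}
Deciding whether two \FOtwo{} sentences are equinumerous is \CEXP{}-complete under polynomial-time many-one reductions. Hardness holds already when all predicates are unary.
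\end{theorem}

\begin{table}[t]
\centering
\caption{Equality of model counts for all domain sizes.}\label{tab:results}
\begin{tabular}{l|l|l}
\hline
\textbf{Fragment} & \textbf{Status} & \textbf{Shown in}\\
\hline\hline
\FOtwo{} & \CEXP{}-complete & Theorem~\ref{thm:complexity}\\
\FOmod{} with algebraic weights & decidable & Theorem~\ref{thm:decidable}\\
\hline
\Ctwo{} & open & \\
\FOtwo{} with constraints $|R|=n$ & undecidable & Remark~\ref{rem:cardinality}\\
$\mathrm{FO}^3$ & undecidable & finite satisfiability, see \cite{BGG97}\\
\hline
\end{tabular}
\end{table}

Both theorems rest on a statement about graphs. The model count of a sentence can be written as $Z_n(H)=\hom(K_n,H)$ for a weighted graph $H$. We call $(Z_n(H))_{n\ge0}$ the \emph{clique sequence} of $H$. We call $H$ \emph{reduced} if no vertex has weight zero and no two vertices have the same row of edge weights.

\begin{theorem}\label{thm:independence}
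Let $G$ be a torsion-free subgroup of $\Qbar^{\times}$, such as the positive rationals. The clique sequences of pairwise non-isomorphic reduced graphs with algebraic vertex weights and edge weights in $G$ are linearly independent over $\Qbar$.
\end{theorem}

Zeros and roots of unity among the edge weights do create identities between clique sequences. These can be removed by inclusion--exclusion and Fourier expansion. Theorem~\ref{thm:independence} says that there are no other identities, so what remains is a normal form.

\subsection{Related Work}

Our work draws on three areas. The first is lifted inference, from which we take the translation of sentences into weighted graphs \cite{VMD14,BVGS15}. Finite satisfiability of \FOtwo{}, which is $\mathsf{NEXP}$-complete \cite{GKV97}, is the special case of our problem in which one sequence is compared with zero. In general the difference of two counts can vanish by cancellation, which a small model property does not control.

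The second is the theory of homomorphism counts. Lov\'asz \cite{Lov06} proved that a twin-free weighted graph is determined by the homomorphism counts from \emph{all} simple graphs, and Cai and Govorov \cite{CG19} extended this to arbitrary fields of characteristic zero. Theorem~\ref{thm:independence} uses only complete graphs, at the price of a condition on the edge weights. B\"oker, Chen, Grohe and Rattan \cite{BCGR19} proved that deciding whether two simple graphs have the same clique sequence is \CP{}-complete. For simple graphs the sequence has finitely many nonzero terms. We extend their upper bound to graphs with loops and weights, where it has infinitely many. Shapira and Tyomkyn \cite{ST21} constructed a non-constant graphon with the same clique densities as a constant one, so a graphon is not determined by these densities in general.

The third is arithmetic. We use the operator $a\mapsto(a-a^\ell)/\ell$ of Joyal and Buium \cite{Joy85,Bui95}. We also obtain congruences by letting cyclic groups permute the domain, as Blatter and Specker \cite{BS84} did for model counts.

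\section{Preliminaries}

This section fixes notation and recalls how model counts become clique sequences.

\subsection{Mathematical Notations}

We write $[n]=\{1,\dots,n\}$, $n^{\underline a}=n(n-1)\cdots(n-a+1)$ and $0^0=1$. For $c\in\N^V$ and a vector $u$ indexed by $V$, let $|c|=\sum_i c_i$, $c!=\prod_i c_i!$ and $u^c=\prod_i u_i^{c_i}$. The entrywise product of vectors is $u\odot u'$. For a symmetric matrix $r$ indexed by $V$, its $i$-th row is $r_i$, and
\[
r^{[c]}=\prod_{i} r_{ii}^{\binom{c_i}{2}}\prod_{i<j} r_{ij}^{c_ic_j}.
\]
This is the product of the edge weights of a complete graph with $c_i$ vertices of type $i$. Increasing $c_i$ by one multiplies it by $r_i^{\,c}$. ``Almost all'' means all but finitely many.

\subsection{Weighted First-Order Model Counting}

Sentences use unary and binary predicates and equality. An \FOtwo{} sentence uses only the variables $x$ and $y$, which may be requantified. An \FOmod{} sentence may also use quantifiers $\exists^{u \bmod m}$, stating that the number of witnesses is congruent to $u$ modulo $m$.

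A \emph{weighted} sentence assigns two algebraic numbers to each of its predicates, one for true atoms and one for false atoms. The weight $W$ of a truth assignment to a set of ground atoms is the product of the corresponding numbers. The count $\wfomc(\Psi,n)$ is the total weight of the models of $\Psi$ on $[n]$. If all weights are $1$, it is the number of models.

\subsection{Weighted Graphs}

A \emph{weighted graph} $H=(V,w,r)$ consists of a finite, possibly empty set $V$, a vector $w$ of vertex weights and a symmetric matrix $r$ of edge weights. Unless stated otherwise, weights are algebraic numbers. Its clique sequence is
\begin{equation}\label{eq:Z}
Z_n(H)=\sum_{\sigma:[n]\to V}\ \prod_{a}w_{\sigma(a)}\prod_{a<b}r_{\sigma(a)\sigma(b)}
=\sum_{|c|=n}\frac{n!}{c!}\,w^c\,r^{[c]} .
\end{equation}
In particular $Z_0(H)=1$. Two vertices are \emph{twins} if their rows of $r$ are equal. Merging twins and adding their weights does not change $Z_n$, and neither does deleting a vertex of weight zero. Repeating these steps yields a reduced graph.

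The next lemma is essentially the formula of \cite[Appendix C]{BVGS15} combined with the Skolemization of \cite{VMD14}. We include a proof to cover modulo quantifiers.

\begin{lemma}\label{lem:translation}
From a weighted \FOmod{} sentence $\Psi$ one can compute a weighted graph $H$ with $\wfomc(\Psi,n)=Z_n(H)$ for all $n\ge1$. If $\Psi$ is an unweighted \FOtwo{} sentence, this takes time $2^{O(|\Psi|)}$, the vertex weights are integers, and the edge weights are nonnegative integers.
\end{lemma}

\begin{proof}
Write $\forall$ as $\neg\exists\neg$. Working from the inside out, and exchanging $x$ and $y$ where needed, replace each subformula $Q_jy\,\psi_j(x,y)$ with quantifier-free $\psi_j$ by $A_j(x)$. Here $A_j$ is a fresh predicate with both weights $1$, defined by $\forall x\,(A_j(x)\leftrightarrow Q_jy\,\psi_j(x,y))$. What remains of $\Psi$ can be written as $\forall x\,\psi_0(x)$ with $\psi_0$ quantifier-free. Every structure has exactly one expansion satisfying the definitions, so the count is unchanged.

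A \emph{1-type} is a truth assignment to the atoms $P(x)$ and $R(x,x)$. Consider an element $a$ of 1-type $C$, and let $N$ be the number of elements $b$ with $\psi_j(a,b)$. Writing $\mathbf 1[\cdot]$ for an indicator, we have
\[
1=1^N,\qquad \mathbf 1[N=0]=0^N,\qquad \mathbf 1[N\equiv u \bmod m]=\frac1m\sum_{\lambda^m=1}\lambda^{-u}\lambda^N .
\]
Hence the indicator that the $j$-th definition holds at $a$ has the form $\sum_{\lambda\in\Lambda_j}\kappa_j(C,\lambda)\lambda^N$. The set $\Lambda_j$ is $\{0,1\}$ for $\exists$, and it consists of the $m$-th roots of unity for $\exists^{u\bmod m}$.

Multiply these sums over all $a$ and $j$ and expand. The result is $Z_n(H)$, where the vertices of $H$ are the pairs $(C,\lambda)$ such that $C$ satisfies $\psi_0$ and $\lambda\in\prod_j\Lambda_j$, and
\begin{align*}
w_{(C,\lambda)}&=W(C)\prod_j\kappa_j(C,\lambda_j)\,\lambda_j^{\mathbf 1[\psi_j(x,x)]},\\
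r_{(C,\lambda),(C',\lambda')}&=\sum_\beta W(\beta)\prod_j\lambda_j^{\mathbf 1[\psi_j(x,y)]}(\lambda'_j)^{\mathbf 1[\psi_j(y,x)]}.
\end{align*}
In the second line, $x\ne y$ have 1-types $C,C'$, and $\beta$ ranges over the truth assignments to the atoms $R(x,y)$ and $R(y,x)$. For unweighted \FOtwo{} we have $\kappa_j\in\{0,\pm1\}$ and $\lambda_j\in\{0,1\}$, which gives the last claim.
\end{proof}

\begin{example}
For undirected graphs in which all degrees are even, the same expansion gives two vertices $\lambda=\pm1$ of weight $\frac12$ and edge weights $1+\lambda\lambda'$. The count is $2\cdot2^{-n}\cdot2^{\binom n2}=2^{\binom{n-1}2}$.
\end{example}

\subsection{Counting Classes}

A language is in \CP{} if there are two nondeterministic polynomial-time machines such that an input belongs to the language exactly when both have the same number of accepting runs on it. The class \CEXP{} is defined in the same way, with time $2^{n^{O(1)}}$. We use the following fact \cite{FFK94}. If $f(x)$ is a sum of polynomial-time computable integers, indexed by the strings of some polynomial length, then $\{x:f(x)=0\}$ is in \CP{}.

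\section{Clique Sequences}\label{sec:cliques}

In this section we prove Theorem~\ref{thm:independence}. We regard a linear relation among clique sequences as a functional that vanishes on all powers of one polynomial. We then show that it vanishes on a much larger algebra. This algebra is rich enough to turn the relation into one whose edge weights generate a group of smaller rank.

\subsection{Definition}

\begin{definition}[Clique functional]
For $H=(V,w,r)$, the \emph{clique functional} $L_H$ is the linear functional on polynomials in the variables $z_i$, $i\in V$, given by $L_H(z^c)=w^c\,r^{[c]}$.
\end{definition}

By \eqref{eq:Z}, we have $Z_n(H)=L_H\big((\sum_i z_i)^n\big)$.

Fix finitely many reduced graphs $H_t$ on disjoint vertex sets $V_t$, and nonzero algebraic numbers $\alpha_t$. Suppose that the edge weights are nonzero and generate a torsion-free group $G$, of rank $s$. Let $K$ be a number field containing the $\alpha_t$, all weights, and square roots of all edge weights. Define
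\[
\cR=\prod_t K[z_i: i\in V_t],\qquad L(F)=\sum_t\alpha_tL_{H_t}(F_t),\qquad y=\Big(\sum_{i\in V_t}z_i\Big)_t\in\cR .
\]
Then $L(y^n)=\sum_t\alpha_tZ_n(H_t)$. Formulas for elements of $\cR$ are read componentwise.

\subsection{Evaluation at $\ell$-adic Points}

Call an odd prime $\ell$ \emph{admissible} if $K$ embeds in $\Q_\ell$ in such a way that the $\alpha_t$ and all weights are units. Fix one such embedding for each admissible $\ell$. There are infinitely many admissible primes. Indeed, the minimal polynomial of a primitive element of $K$ has a simple root modulo infinitely many primes, and Hensel's lemma applies. A nonzero element of $K$ is a unit for almost all admissible $\ell$. Hence an element of $K$ that vanishes modulo almost all admissible primes is zero.

For admissible $\ell$, write each $g\in G$ as $\omega(g)\rho(g)$, where $\omega(g)^{\ell-1}=1$ and $\rho(g)\in1+\ell\Z_\ell$. Let $E_t$ be the linear functional with $E_t(z^c)=\rho(r)^{[c]}$ for $c\in\N^{V_t}$, where $\rho$ is applied entrywise.

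\begin{lemma}\label{lem:points}
For each admissible $\ell$, there are finitely many \emph{points} $(t,\tau)$ with $\tau\in\Z_\ell^{V_t}$, and coefficients $a_{t,\tau}\in\Z_\ell$, such that for all $F\in\cR$,
\begin{equation}\label{eq:points}
L(F)=\sum_{t,\tau}a_{t,\tau}\,E_t\big(F_t(\tau\odot z)\big).
\end{equation}
In particular, if the coefficients of $F$ lie in $\Z_\ell$, then
\begin{equation}\label{eq:pointsmod}
L(F)\equiv\sum_{t,\tau}a_{t,\tau}F_t(\tau)\pmod\ell .
\end{equation}
\end{lemma}

\begin{proof}
Each $r_{ij}$ is the square of a unit, so $\omega(r_{ij})^{(\ell-1)/2}=1$. Adding $\ell-1$ to $c_i$ changes $\binom{c_i}2$ and $c_ic_j$ by multiples of $(\ell-1)/2$. Thus $c\mapsto\omega(r)^{[c]}$ has period $\ell-1$ in each coordinate. The ring $\Z_\ell$ contains $(\ell-1)^{-1}$ and all $(\ell-1)$-th roots of unity. By Fourier inversion, $\omega(r)^{[c]}$ is therefore a $\Z_\ell$-linear combination of functions $\zeta^c$, where $\zeta$ is a vector of such roots. Taking $\tau=w\odot\zeta$ gives \eqref{eq:points}. The congruence follows from $E_t(z^c)\equiv1$.
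\end{proof}

\subsection{Closure under a Bracket}

Assume from now on that $s\ge1$. Put $\theta_i=z_i\,\partial/\partial z_i$. For a homomorphism $\gamma$ from $G$ to the additive group of $K$, write $\gamma_{ij}=\gamma(r_{ij})$ and define
\[
\langle F,F'\rangle=\sum_{i,j}\gamma_{ij}\,\theta_iF\,\theta_jF' \qquad (F,F'\in\cR).
\]

\begin{proposition}\label{prop:bracket}
There is a nonzero homomorphism $\gamma$ with the following property. If $M,F,F'\in\cR$ satisfy $L(MF^aF'^{\,b})=0$ for all $a,b\ge0$, then $L(M\langle F,F'\rangle)=0$.
\end{proposition}

The idea is that $E_t$ behaves like a Gaussian expectation with $\ell$-adically small variance. We construct a polynomial that magnifies the fluctuation around every point at once, and read off the covariance.

Fix an admissible $\ell$. Let $e\ge1$ be the least $\ell$-adic valuation of $\rho(g)-1$ over $g\in G$. It is finite because $G$ is nontrivial and torsion-free. Then
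\[
\gamma_\ell(g)=\frac{\rho(g)-1}{\ell^e}\bmod\ell
\]
is a \emph{nonzero} homomorphism $G\to\F_\ell$. Let $\cO=\Z_\ell[\pi]$ with $\pi^2=\ell$, extend scalars to $\Q_\ell(\pi)$, and define variables $X_i$ by $z_i=1+\pi^eX_i$. The first lemma is a form of Wick's formula.

\begin{lemma}\label{lem:wick}
The functional $E_t$ maps $\cO[X]$ into $\cO$. Modulo $\pi$ we have $E_t(X_iX_j)\equiv\gamma_\ell(r_{ij})$, and $E_t(X^d)\equiv0$ whenever some $d_i\ge\ell$.
\end{lemma}

\begin{proof}
Let $U$ be a set with $d_i$ elements of type $i$. For a pair $uv$ of elements of types $i$ and $j$, put $\eta_{uv}=\rho(r_{ij})-1\in\ell^e\Z_\ell$. Then
\[
\pi^{e|d|}E_t(X^d)=\sum_{S\subseteq U}(-1)^{|U\setminus S|}\prod_{uv\subseteq S}(1+\eta_{uv})=\sum_{A}\prod_{uv\in A}\eta_{uv},
\]
where $A$ ranges over the simple graphs on $U$ without isolated vertices. Such a graph has at least $|d|/2$ edges, with equality only for perfect matchings. So $E_t(X^d)\in\cO$, and only perfect matchings contribute modulo $\pi$. This gives the value of $E_t(X_iX_j)$, also for $i=j$.

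If $d_i\ge\ell$, let a cyclic group of order $\ell$ rotate $\ell$ elements of type $i$. An invariant perfect matching would match these elements among themselves, which is impossible because $\ell$ is odd. Hence the matchings fall into orbits of size $\ell$, on each of which the weight is constant.
\end{proof}

\begin{lemma}\label{lem:test}
There are a univariate polynomial $h$ over $\Q_\ell(\pi)$ and $\kappa\in\{0,1\}$ such that, for all $a\in\Z_\ell$ and $Y\in\cO[X]$,
\[
h(a+\pi^eY)\in\cO[X]\qquad\text{and}\qquad h(a+\pi^eY)\equiv Y-\kappa Y^\ell\pmod\pi .
\]
\end{lemma}

\begin{proof}
Let $\delta(T)=(T-T^\ell)/\ell$, which maps $\Z_\ell$ into itself. For $f\ge2$,
\[
\delta(a+\pi^fY)=\delta(a)+\pi^{f-2}Y-\frac1\ell\sum_{i=1}^{\ell}\binom\ell i a^{\ell-i}\pi^{fi}Y^i .
\]
The last expression, including the factor $1/\ell$, is divisible by $\pi^f$. For $i<\ell$ this holds because $\ell\mid\binom\ell i$, and for $i=\ell$ because $f\ell-2\ge f$. So the value is $\delta(a)+\pi^{f-2}Y'$ with $Y'\equiv Y\pmod\pi$.

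Let $\Delta$ be the $\lfloor e/2\rfloor$-fold iterate of $\delta$, and let $\varepsilon\in\{0,1\}$ be the parity of $e$. Then $\Delta(a+\pi^eY)=a'+\pi^\varepsilon Y'$ for some $a'\in\Z_\ell$ and $Y'\equiv Y\pmod\pi$. Take $h=\pi^{-\varepsilon}(\Delta-\Delta^\ell)$. If $\varepsilon=0$, its value is congruent to $Y-Y^\ell$. If $\varepsilon=1$, both $a'-a'^{\,\ell}$ and $(a'+\pi Y')^\ell-a'^{\,\ell}$ are divisible by $\pi^2$, so its value is congruent to $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bracket}]
Let $M,F,F'$ satisfy the hypothesis. Let $\ell$ be an admissible prime for which their coefficients lie in $\Z_\ell$. At each point $(t,\tau)$,
\[
F_t(\tau\odot z)=F_t(\tau)+\pi^eY,\qquad Y\equiv\sum_i(\theta_iF_t)(\tau)X_i\pmod\pi,
\]
with $Y\in\cO[X]$, and likewise for $F'$. Also $M_t(\tau\odot z)\equiv M_t(\tau)$. Modulo $\pi$, the polynomial $Y^\ell$ is a linear combination of the $X_i^\ell$. Lemmas~\ref{lem:wick} and~\ref{lem:test} therefore give
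\[
E_t\Big(\big(M\,h(F)\,h(F')\big)_t(\tau\odot z)\Big)\equiv M_t(\tau)\sum_{i,j}\gamma_\ell(r_{ij})(\theta_iF_t)(\tau)(\theta_jF'_t)(\tau)\pmod\pi .
\]
Multiply by $a_{t,\tau}$ and sum. By \eqref{eq:points} the left side becomes $L(Mh(F)h(F'))$, which is zero by hypothesis. Applying \eqref{eq:pointsmod} to the right side, we obtain
\begin{equation}\label{eq:covariance}
\sum_t\sum_{i,j\in V_t}\gamma_\ell(r_{ij})\,b_{ij}\equiv0\pmod\ell,\qquad
b_{ij}=\alpha_tL_{H_t}(M_t\,\theta_iF_t\,\theta_jF'_t)\in K .
\end{equation}

It remains to replace the $\gamma_\ell$ by a single homomorphism. Let $g_1,\dots,g_s$ be a basis of $G$, and put
\[
\mathcal N=\Big\{b\in K^s:\ \sum_q b_q\gamma_\ell(g_q)\equiv0\pmod \ell\ \text{ for almost all admissible }\ell\Big\}.
\]
This is a $K$-subspace. It cannot contain all unit vectors, because every $\gamma_\ell$ is nonzero. Choose $\gamma\neq0$ so that $(\gamma(g_1),\dots,\gamma(g_s))$ is orthogonal to $\mathcal N$. This choice does not depend on $M,F,F'$.

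Let $v_{ij}\in\Z^s$ be the exponent vector of $r_{ij}$ in the basis. By \eqref{eq:covariance}, the vector $\sum b_{ij}v_{ij}$ lies in $\mathcal N$. Hence $L(M\langle F,F'\rangle)=\sum\gamma_{ij}b_{ij}=0$.
\end{proof}

Fix this $\gamma$ for the rest of the section.

\begin{corollary}\label{cor:algebra}
If $L(y^n)=0$ for all $n\ge0$, then $L$ vanishes on a unital $K$-subalgebra $\cA\subseteq\cR$ that contains $y$ and is closed under the bracket.
\end{corollary}

\begin{proof}
By Zorn's lemma, there is a maximal subalgebra $\cA\supseteq K[y]$ on which $L$ vanishes. Let $F,F'\in\cA$ and $J=\langle F,F'\rangle$. Suppose that $L$ vanishes on $J^j\cA$. Applying Proposition~\ref{prop:bracket} with $M\in J^j\cA$ shows that it vanishes on $J^{j+1}\cA$. By induction $L$ vanishes on $\cA[J]$, so $J\in\cA$.
\end{proof}

\subsection{Separating the Vertices}

Two vertices of $H_t$ are in the same \emph{class} if they have the same row in the matrix $(\gamma_{ij})$. Let $k\ge1$ be the largest number of classes of any $H_t$, attained by $H_1$, say. Number the classes of $H_1$ by a map $\varphi_1:V_1\to[k]$. Define the $k\times k$ matrix $B$ by $B_{\varphi_1(i)\varphi_1(j)}=\gamma_{ij}$. Its rows are distinct.

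A \emph{$B$-colouring} of a graph with edge weights in $G$ is a surjection $\varphi$ from its vertices onto $[k]$ such that $\gamma(r_{ij})=B_{\varphi(i)\varphi(j)}$ for all $i,j$. Its fibres are exactly the classes. Put $z^\varphi_a=\sum_{\varphi(i)=a}z_i$, and let
\[
D(u_1,\dots,u_k)=\prod_a u_a\ \prod_{a<b}\Big(\sum_q(B_{aq}-B_{bq})u_q\Big).
\]
For $m\in\N^k$, define $\Phi_m\in\cR$ by
\[
(\Phi_m)_t=\sum_{\varphi\ B\text{-colouring of }H_t}D(z^\varphi)\,(z^\varphi)^m .
\]

\begin{proposition}\label{prop:separate}
If $L(y^n)=0$ for all $n\ge0$, then $L(\Phi_m)=0$ for all $m\in\N^k$.
\end{proposition}

\begin{proof}
Let $\cA$ be given by Corollary~\ref{cor:algebra}. We first find suitable elements of $\cA$, and then recover $\Phi_m$ from them by interpolation modulo $\ell$.

\emph{Tree polynomials.} For a tree $S$, put
\[
\hom(S)=\sum_\sigma\prod_{a\in V(S)}z_{\sigma(a)}\prod_{ab\in E(S)}\gamma_{\sigma(a)\sigma(b)}\in\cR,
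\]
where $\sigma$ ranges over the maps $V(S)\to V_t$ in component $t$. Then $\langle\hom(S),\hom(S')\rangle$ is the sum of $\hom(S'')$ over all ways of joining $S$ and $S'$ by one edge into a tree $S''$. Let $T_n$ be the sum of $\hom(S)$ over all trees on $[n]$. Counting trees with a distinguished oriented edge gives
\[
T_1=y,\qquad 2(n-1)T_n=\sum_{j=1}^{n-1}\binom nj\langle T_j,T_{n-j}\rangle .
\]
So all $T_n$ lie in $\cA$.

Let $\ell$ be an admissible prime such that the $\gamma_{ij}$ lie in $\Z_\ell$ and their distinct values stay distinct modulo $\ell$. Split $1+a\ell$ vertices into a root and $a$ blocks of size $\ell$, and let $(\Z/\ell)^a$ rotate the blocks independently. An invariant tree has no edge inside a block or between two blocks, since the orbit of such an edge contains a cycle. So the only invariant tree is the star centred at the root. All other orbits have size divisible by $\ell$. With $d_i=\sum_j\gamma_{ij}z_j$, this gives the following congruences of polynomials:
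\begin{equation}\label{eq:stars}
T_{1+a\ell}\equiv\sum_i z_id_i^{a\ell},\qquad
\langle T_{1+a\ell},T_{1+b\ell}\rangle\equiv\sum_{i,j}\gamma_{ij}z_iz_jd_i^{a\ell}d_j^{b\ell}\pmod\ell .
\end{equation}
The second follows from the first because $\theta_j(d_i^{a\ell})\equiv0$.

\emph{Interpolation.} Every element of $\cA$ with coefficients in $\Z_\ell$ induces an $\F_\ell$-valued function on the points of Lemma~\ref{lem:points}. These functions form a unital $\F_\ell$-algebra $\cA_\ell$. By \eqref{eq:pointsmod}, each $f\in\cA_\ell$ satisfies $\sum a_{t,\tau}f(t,\tau)=0$ in $\F_\ell$.

As functions into $\F_\ell$, we have $d_i^\ell=d_i$, and $1-(d_i-u)^{\ell-1}$ is the indicator of $d_i=u$. By \eqref{eq:stars}, the algebra $\cA_\ell$ therefore contains, for all $u,v\in\F_\ell$, the functions
\[
\mu_u=\sum_{i:\,d_i=u}z_i,\qquad \nu_{uv}=\sum_{i:\,d_i=u}\ \sum_{j:\,d_j=v}\gamma_{ij}z_iz_j .
\]
We claim that at every point, modulo $\ell$,
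\begin{equation}\label{eq:interpolate}
\Phi_m=\sum_{(u_1,\dots,u_k)}D(\mu_{u_1},\dots,\mu_{u_k})\prod_a\mu_{u_a}^{m_a},
\end{equation}
where the sum is over tuples of distinct elements of $\F_\ell$ with $\mu_{u_a}\ne0$ and $\nu_{u_au_b}=B_{ab}\mu_{u_a}\mu_{u_b}$ for all $a,b$.

Let $\varphi$ be a $B$-colouring with $D(z^\varphi)\ne0$ at the point. On colour $a$, the function $d_i$ has the constant value $u_a=\sum_qB_{aq}z^\varphi_q$. These values are distinct and $\mu_{u_a}=z^\varphi_a\neq0$, so the tuple occurs in the sum.

Conversely, take a tuple in the sum. The $k$ sets $\{i:d_i=u_a\}$ are disjoint nonempty unions of classes. There are at most $k$ classes, so these sets are exactly the classes. Give colour $a$ to the $a$-th set. The condition on $\nu$ says that $\gamma_{ij}\equiv B_{\varphi(i)\varphi(j)}$, and equality follows from the choice of $\ell$. So $\varphi$ is a $B$-colouring, and $D(z^\varphi)\ne0$. The two constructions are mutually inverse, which proves \eqref{eq:interpolate}.

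Thus $\Phi_m$ is a function of the finitely many $\mu_u$ and $\nu_{uv}$, given by the same rule for all $t$. Every function on a finite power of $\F_\ell$ is a polynomial, so the function induced by $\Phi_m$ lies in $\cA_\ell$. By \eqref{eq:pointsmod}, $L(\Phi_m)\equiv0\pmod\ell$. This holds for almost all admissible $\ell$, so $L(\Phi_m)=0$.
\end{proof}

\subsection{Linear Independence}

A \emph{coloured graph} is a pair $(H,\varphi)$ with $\varphi:V\to[k]$. Its isomorphisms must preserve colours. It is \emph{reduced} if no vertex weight is zero and no two twins have the same colour. For $m\in\N^k$, put $Z_m(H,\varphi)=L_H((z^\varphi)^m)$.

\begin{lemma}\label{lem:colours}
Suppose that Theorem~\ref{thm:independence} holds for a group $G'$. Then the functions $m\mapsto Z_m(H,\varphi)$ are linearly independent for pairwise non-isomorphic reduced coloured graphs with edge weights in $G'$.
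\end{lemma}

\begin{proof}
Consider a linear relation among finitely many of them. For $\lambda\in\Q^k$, obtain $H^\lambda$ from $(H,\varphi)$ by multiplying each $w_i$ by $\lambda_{\varphi(i)}$ and merging twins. Then
\[
Z_n(H^\lambda)=\sum_{|m|=n}\frac{n!}{m!}\lambda^mZ_m(H,\varphi),
\]
so the relation passes to the graphs $H^\lambda$.

The weight of a merged vertex is a nonzero linear form in $\lambda$. Its coefficients record the colours and weights of the merged vertices, since there is at most one of each colour. Hence these forms, with the edge weights, determine $(H,\varphi)$ up to isomorphism. Choose $\lambda$ so that the finitely many distinct forms take distinct nonzero values. Then the $H^\lambda$ are reduced and pairwise non-isomorphic, so the relation is trivial.
\end{proof}

Fix $V$ and $r$, and consider formal linear combinations of graphs $(V,w,r)$ with $w\in(K^\times)^V$. Define operators on them by
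\[
z_i\cdot(V,w,r)=w_i\,(V,w\odot r_i,r).
\]
They commute because $r$ is symmetric. Extend $L_H$ linearly in $H$. Checking on monomials shows that for all polynomials $P$ and $F$,
\begin{equation}\label{eq:shift}
L_{P\cdot H}(F)=L_H(PF).
\end{equation}

\begin{lemma}\label{lem:injective}
If $r$ has entries in $G$ and distinct rows, then every nonzero linear form $\sum_i\lambda_iz_i$ acts injectively.
\end{lemma}

\begin{proof}
The operators preserve each coset of $G^V$ in $(K^\times)^V$, so we may restrict $w$ to one coset. The free abelian group $G^V$ has a translation-invariant total order, which we transport to the coset. Given a nonzero combination, take the largest $w$ occurring in it, and the largest row $r_i$ with $\lambda_i\ne0$. In the image, $w\odot r_i$ arises in exactly one way, so its coefficient is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
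Suppose that $\sum_t\alpha_tZ_n(H_t)=0$ for all $n\ge0$, where the $H_t$ are reduced and pairwise non-isomorphic and all $\alpha_t\ne0$. We may assume that the edge weights generate $G$, and we use induction on its rank $s$.

If $s=0$, all edge weights are $1$ and each graph has at most one vertex. The sequences are then $w^n$ for distinct values of $w$, with $w=0$ for the empty graph. These are linearly independent.

Let $s\ge1$, and take $\gamma$, $B$, $D$ and $\varphi_1$ as above. Choose a symmetric $k\times k$ matrix $g$ over $G$ with $\gamma(g_{ab})=B_{ab}$. In a $B$-coloured graph, divide each $r_{ij}$ by $g_{\varphi(i)\varphi(j)}$. This divides $Z_m$ by $g^{[m]}$, which does not depend on the graph. It preserves both reducedness and non-isomorphism of coloured graphs. The new edge weights lie in $\ker\gamma$, which has rank less than $s$. By induction and Lemma~\ref{lem:colours}, the functions $Z_m$ of non-isomorphic reduced $B$-coloured graphs are therefore linearly independent.

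Consider the formal combination of reduced $B$-coloured graphs
\[
\Xi=\sum_t\ \sum_{\varphi\ B\text{-colouring of }H_t}\alpha_t\,D(z^\varphi)\cdot(H_t,\varphi).
\]
By \eqref{eq:shift} and Proposition~\ref{prop:separate}, we have $Z_m(\Xi)=L(\Phi_m)=0$ for all $m$. So the coefficients of $\Xi$ sum to zero on every isomorphism class.

Define a linear map $\Sigma$ as follows. For a coloured graph $J=(V,w,r,\varphi)$, consider all bijections $\iota:V_1\to V$ that preserve edge weights and satisfy $\varphi(\iota(i))=\varphi_1(i)$. Let $\Sigma J$ be the sum, over these $\iota$, of the graph $H_1$ with its vertex weights replaced by $(w_{\iota(i)})_{i\in V_1}$. Isomorphic coloured graphs have the same image, and $\Sigma(D(z^\varphi)\cdot J)=D(z^{\varphi_1})\cdot\Sigma J$. Hence
\[
0=\Sigma\Xi=D(z^{\varphi_1})\cdot\Theta,\qquad\text{where }\ \Theta=\sum_{t,\varphi}\alpha_t\,\Sigma(H_t,\varphi).
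\]
The graph $H_1$ itself occurs in $\Sigma(H_t,\varphi)$ only if $H_t\cong H_1$, that is, only for $t=1$. Its coefficient in $\Theta$ is thus $\alpha_1$ times a positive integer, so $\Theta\ne0$. But $D(z^{\varphi_1})$ is a product of nonzero linear forms, because $\varphi_1$ is surjective and $B$ has distinct rows. This contradicts Lemma~\ref{lem:injective}.
\end{proof}

For the algorithm we need independence over polynomials in $n$.

\begin{corollary}\label{cor:polynomial}
Let the $H_t$ be as in Theorem~\ref{thm:independence} and nonempty, and let $P_t\in\Qbar[n]$. If $\sum_tP_t(n)Z_n(H_t)=0$ for all sufficiently large $n$, then all $P_t$ are zero.
\end{corollary}

\begin{proof}
Enlarge $K$ to contain the coefficients of the $P_t$. Lemma~\ref{lem:points}, which does not need $s\ge1$, applies to each $H_t$ separately. By \eqref{eq:pointsmod}, the sequence $Z_n(H_t)\bmod\ell$ has period $\ell-1$ for $n\ge1$.

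Fix integers $u$ and $m\ge1$. Choose a large $n$ with $n\equiv u\pmod\ell$ and $n\equiv m\pmod{\ell-1}$. This shows that $\sum_tP_t(u)Z_m(H_t)$ vanishes modulo almost all admissible $\ell$, so it is zero. Adding a multiple of the sequence $1,0,0,\dots$ of the empty graph makes the relation hold for $m=0$ too. Theorem~\ref{thm:independence} gives $P_t(u)=0$, and $u$ was arbitrary.
\end{proof}

\section{A Normal Form for Model Counts}

We now allow arbitrary edge weights and express every clique sequence through those covered by Corollary~\ref{cor:polynomial}.

\subsection{Calculation}

Let $H=(V,w,r)$ have at most $p$ vertices, and let $n\ge p$. We rewrite $Z_n(H)$ in three steps.

\smallskip
\noindent\textbf{Step 1: vertices without loops.}
Let $V_0=\{i:r_{ii}=0\}$. A map $\sigma$ with nonzero weight in \eqref{eq:Z} uses each vertex of $V_0$ at most once. Suppose that it uses $a$ of them. Set aside their $a$ preimages, together with the $p-a$ smallest other elements of $[n]$. Let $c$ count the images of these $p$ elements. Each of the remaining $n-p$ elements is mapped to some $j\notin V_0$ and picks up the factor $r_j^{\,c}$. Therefore
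\begin{equation}\label{eq:step1}
Z_n(H)=\sum_{c}n^{\underline{a(c)}}\,\frac{(p-a(c))!}{c!}\,w^cr^{[c]}\,Z_{n-p}(H^c).
\end{equation}
Here $c$ ranges over the vectors with $|c|=p$ and $c_i\le1$ on $V_0$, and $a(c)=\sum_{i\in V_0}c_i$. The graph $H^c$ is the restriction of $H$ to $V\setminus V_0$, with vertex weights $w_jr_j^{\,c}$.

\smallskip
\noindent\textbf{Step 2: missing edges.}
Call $U\subseteq V\setminus V_0$ a \emph{clique} if $r_{ij}\ne0$ for all $i,j\in U$. The image of a map into $H^c$ with nonzero weight is a clique. Counting maps by their image and using inclusion--exclusion, we get
\begin{equation}\label{eq:step2}
Z_m(H^c)=\sum_{U\text{ clique}}\ \sum_{S\subseteq U}(-1)^{|U\setminus S|}Z_m(H^c[S]),
\end{equation}
where $H^c[S]$ is the restriction to $S$. All edge weights of $H^c[S]$ are nonzero.

\smallskip
\noindent\textbf{Step 3: roots of unity.}
Take a finitely generated group containing the nonzero edge weights. Write it as the direct product of a finite group, of order $N$ say, and a torsion-free group $G$. This can be done effectively, because a basis for the multiplicative relations among given nonzero algebraic numbers is computable \cite{Mas88}. Write $r_{ij}=\zeta_{ij}g_{ij}$ accordingly. The function $d\mapsto\zeta^{[d]}$ has period $2N$ in each coordinate. So it equals $\sum_\tau a_\tau\tau^d$ for computable $a_\tau$, where $\tau$ ranges over the vectors of $2N$-th roots of unity. For a clique $S$ and any vertex weights $u$, formula \eqref{eq:Z} gives
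\begin{equation}\label{eq:step3}
Z_m(S,u,r)=\sum_\tau a_\tau Z_m(S,u\odot\tau,g).
\end{equation}
If all edge weights are nonnegative rationals, we take $N=1$ and skip this step.

\smallskip
Finally, we reduce each resulting graph, discard the empty graphs, and collect isomorphic ones. The outcome is an identity
\begin{equation}\label{eq:normal}
Z_n(H)=\sum_JP_{H,J}(n)\,Z_{n-p}(J)\qquad(n>p).
\end{equation}
The sum is over finitely many isomorphism classes of nonempty reduced graphs $J$ with edge weights in $G$. Each $P_{H,J}$ is a polynomial of degree at most $p$. We call \eqref{eq:normal} the \emph{normal form} of $H$ with respect to $p$ and $G$.

\begin{example}
Undirected graphs with at most one marked vertex, which must be isolated, are counted by the graph $H$ with $w=(1,1)$, $r_{11}=0$, $r_{12}=1$ and $r_{22}=2$. Let $J_u$ have one vertex, of weight $u$, and a loop of weight $2$. For $p=2$, the normal form is
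\[
Z_n(H)=2\,Z_{n-2}(J_4)+n\,Z_{n-2}(J_2)=2^{\binom n2}+n2^{\binom{n-1}2}.
\]
\end{example}

\begin{proposition}\label{prop:criterion}
Let $H$ and $H'$ have at most $p$ vertices, and compute their normal forms with the same $p$ and the same decomposition in Step 3. The following are equivalent:
\begin{enumerate}
\item $Z_n(H)=Z_n(H')$ for all sufficiently large $n$;
\item $Z_n(H)=Z_n(H')$ for all $n>p$;
\item $P_{H,J}=P_{H',J}$ for all $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
The third statement implies the second by \eqref{eq:normal}, and the second implies the first. The first implies the third by Corollary~\ref{cor:polynomial}, applied with $n-p$ in place of $n$.
\end{proof}

\subsection{Applications}

\subsubsection{Deciding Equality}

\begin{proof}[Proof of Theorem~\ref{thm:decidable}]
Translate both sentences by Lemma~\ref{lem:translation}, and let $p$ bound the number of vertices of both graphs. By Proposition~\ref{prop:criterion}, the counts agree for all large $n$ exactly when the normal forms coincide. They agree for all $n\ge1$ exactly when, in addition, they agree for $n=1,\dots,p$.
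\end{proof}

The normal form may have exponentially many terms. To bound the complexity, we test it without writing it down.

\begin{proposition}\label{prop:CP}
Given two graphs $H,H'$ with integer vertex weights and nonnegative integer edge weights, written in binary, deciding whether $Z_n(H)=Z_n(H')$ for all $n\geq1$ is in \CP{}.
\end{proposition}

\begin{proof}
Apply \eqref{eq:step1} and \eqref{eq:step2} to $Z_n(H)-Z_n(H')$. Each term is indexed by a string $\xi$ of polynomial length, which specifies one of the two graphs and the triple $(c,U,S)$. The term has the form $P_\xi(n)Z_{n-p}(J_\xi)$. Both the integer polynomial $P_\xi$ and the reduced graph $J_\xi$ can be computed from $\xi$ in polynomial time. For nonempty $J_\xi$ and $0\le u\le p$, put
\[
\Delta(\xi,u)=\sum_{\xi'}\ \sum_{\iota:\,J_\xi\cong J_{\xi'}}P_{\xi'}(u),
\]
where $\iota$ ranges over isomorphisms. This equals $|\mathrm{Aut}(J_\xi)|\cdot(P_{H,J_\xi}(u)-P_{H',J_\xi}(u))$. The polynomials have degree at most $p$. So, by Proposition~\ref{prop:criterion}, the sequences are equal if and only if
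\[
\sum_{n=1}^p\big(Z_n(H)-Z_n(H')\big)^2+\sum_{\xi,u}\Delta(\xi,u)^2=0 .
\]
After expanding the squares, the left side is a sum of polynomial-time computable integers indexed by strings of polynomial length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Membership follows from Lemma~\ref{lem:translation} and Proposition~\ref{prop:CP}.

For hardness we use the usual encoding of an exponential grid \cite{Lew80}, arranged so that it preserves the number of runs. Take two nondeterministic single-tape machines defining a language in \CEXP{}, and an input. Choose $m$, polynomial in the input length, so that both machines halt in fewer than $2^m$ steps and stay within the first $2^m$ cells. After halting, let each machine repeat a single idle transition.

For each machine we use $2m$ unary predicates giving a row and a column address, and one unary predicate for each tape symbol and each transition. The sentence states the following.
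\begin{itemize}
\item Distinct elements have distinct addresses. Address zero occurs, and so does the successor of every non-maximal address that occurs.
\item Each element carries exactly one symbol and at most one transition, which must read that symbol. At most one element in each row carries a transition.
\item The first row holds the input followed by blanks. Its first cell carries a transition from the initial state.
\item Below a cell without a transition, the symbol is unchanged. Below a cell with a transition, the symbol is the one written. The cell of the next row to which the head moves carries a transition from the new state.
\item Any transition in the last row is the idle transition of the accepting state.
\end{itemize}
Equality and succession of addresses are expressed by quantifier-free formulas of polynomial size. So this is an \FOtwo{} sentence of polynomial size. All of its models have $4^m$ elements. Each model consists of a bijection between the domain and the grid, together with an accepting run. The number of models is thus $(4^m)!$ times the number of accepting runs. Hence the two sentences are equinumerous exactly when the input is in the language.
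\end{proof}

\begin{remark}\label{rem:cardinality}
Polynomial-time counting does not by itself make equality decidable. Allow constraints $|R|=n$, which say that $R$ contains as many pairs as the domain has elements. Counting remains polynomial \cite{Kuz21}. For disjoint unary predicates $A,B,C$, define
\[
R(x,y)\leftrightarrow(A(x)\wedge B(y))\vee(x=y\wedge\neg C(x)).
\]
Then $|R|=n$ expresses $|A|\,|B|=|C|$. Taking a singleton for $A$ and a disjoint union for $B$ expresses addition. By the undecidability of Hilbert's tenth problem \cite{Mat93}, even comparison with the zero sequence is undecidable in this fragment.
\end{remark}

\subsubsection{From Clique Sequences to Isomorphism}

When all weights are positive, the cell graph isomorphism test of \cite{SJTWK23} is necessary as well as sufficient, once twins have been merged. This holds for arbitrary real weights, such as those arising from Markov logic networks.

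\begin{corollary}\label{cor:real}
Let $H$ and $H'$ be reduced graphs with positive real vertex and edge weights. If $Z_n(H)=Z_n(H')$ for all sufficiently large $n$, then $H\cong H'$. In particular, two strictly positive step graphons with the same clique densities are weakly isomorphic.
\end{corollary}

\begin{proof}
Suppose that $H\not\cong H'$ and that the sequences agree for $n\ge n_0$. For fixed vertex sets, these equalities are polynomial equations over $\Q$ in the weights. By Hilbert's basis theorem they are equivalent to finitely many of them. Being positive, reduced and non-isomorphic are first-order conditions on the weights. The real algebraic numbers form a real closed field, so by Tarski's transfer principle there is a counterexample with real algebraic weights. Positive real numbers form a torsion-free group, so this contradicts Corollary~\ref{cor:polynomial}.

The $K_n$-density of a step graphon is $Z_n(H)$, where the weights of $H$ are the measures of the steps and the values of the graphon. Merging twins preserves the graphon up to weak isomorphism.
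\end{proof}

Positivity of the edge weights cannot be dropped. For example, the path and the star on four vertices have the same clique sequence, and their reduced graphs are not isomorphic.

\section{Conclusion}

We have shown that clique sequences of reduced graphs with edge weights in a torsion-free group satisfy no linear relations. As a result, model counts in two-variable logic have a computable normal form. Their equality is decidable even with modulo quantifiers and algebraic weights, and it is \CEXP{}-complete for unweighted \FOtwo{}.

Two questions remain. The first concerns \Ctwo{}, which our results do not cover. Counting quantifiers produce sequences such as $n!$ and $n^n$, and with them hypergeometric and Abel-type identities, so a normal form would have to be considerably richer. The second is quantitative. Our algorithm certifies that two sequences differ without finding a term at which they do. It would be useful to know whether two distinct clique sequences of graphs with at most $p$ vertices always differ at some $n$ bounded by a polynomial in $p$.

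\end{document}
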